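\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newcommand{\ls}{\Omega\mathrm{Ham}(M,\omega)}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\delbar}{\bar\partial}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

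\begin{document}
\title{A local model for virtual Morse theory on $\ls$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the leading term of the quantum characteristic class $\Psi$ of an arbitrary smooth cycle in $\ls$, for any closed symplectic manifold. It is the localized Euler class of a section of a vector bundle defined near the fixed maxima of the longest loops. No nondegeneracy is assumed. The main result is that every $C^1$-small perturbation of this section comes from a deformation of the cycle that does not increase its maximal positive Hofer length. We deduce a converse to Savelyev's virtual Morse theory: under two hypotheses, neither of which can be deleted, a cycle is length minimizing in its homology class exactly when the leading term is nonzero.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold. A family of loops in $\mathrm{Ham}(M,\omega)$ gives a family of Hamiltonian fibrations over $S^2$. By counting their holomorphic sections, Savelyev \cite{QCC} extended the Seidel representation \cite{Seidel} to a map $\Psi$ from cycles in $\cL=\ls$ to quantum homology. The exponents occurring in $\Psi$ are lower bounds for the maximum, over the cycle, of the positive Hofer length
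\[
L^+(\gamma)=\int_0^1\max_M H_t\,dt .
\]
Here $H_t$ is the Hamiltonian of $\gamma$, normalized to have mean zero.

The main theorem of \cite{VM} gives a case in which the bound is attained. Suppose that $M$ is monotone, that $L^+$ has a unique and nondegenerate maximum on the cycle, that the longest loop is a circle action with a Morse Hamiltonian, and that the dimension of the cycle is the virtual index of this action. Then the leading coefficient of $\Psi$ is $\pm[pt]$, and so the cycle minimizes the maximal length in its homology class. We determine the leading coefficient without any of these hypotheses. We also show how to shorten a cycle when its holomorphic sections of top energy can be perturbed away.

\subsection{The leading term of $\Psi$}
Write $\cL^{\le c}$ and $\cL^{<c}$ for the sublevel sets of $L^+$.

\begin{definition}
A \emph{cycle at level $c$} is a smooth map $h:B\to\cL^{\le c}$, where $B$ is a compact oriented $m$-manifold and $h(\partial B)\subset\cL^{<c}$. It \emph{can be shortened} if it is homotopic, through cycles at level $c$, to a map into $\cL^{<c}$. It is \emph{essential} if $[h]\ne0$ in $H_m(\cL,\cL^{<c};\Q)$.
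\end{definition}

Every smooth map of a closed oriented $B$ is a cycle at level $c=\max L^+\circ h$. It is essential exactly when its rational homology class is nonzero and has no representative of smaller maximal length.

Let $H^b_t$ be the normalized Hamiltonian of $h(b)$. We define the \emph{defect} of $h$ and its zero set by
\[
g(b,x)=c-\int_0^1H^b_t(x)\,dt\ \ge 0,\qquad K=g^{-1}(0)\subset B\times M .
\]
So $(b,x)\in K$ when $h(b)$ has length $c$ and $x$ maximizes every $H^b_t$. The compact set $K$ need not be a manifold. For $p=(b,x)\in K$ the loop $h(b)$ fixes $x$. Let $-k(p)$ be the Maslov index of the linearized loop at $x$, and put
\[
I(p)=2k(p)-2n .
\]
These functions are locally constant on $K$. At an isolated maximum of a circle action with weights $k_i$, we get the virtual index $I=\sum 2(|k_i|-1)$ of \cite{VM}.

We write $f_1\lesssim f_2$ if $f_1\le Cf_2$ for a constant $C$, and $f_1\asymp f_2$ if also $f_2\lesssim f_1$. Let $\pr:B\times M\to M$ be the projection, and let $\check H_*(K)$ be the inverse limit of the homology of the neighborhoods of $K$.

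\begin{theorem}\label{thm.main}
Let $h$ be any cycle at level $c$. There are a neighborhood $U$ of $K$, an oriented vector bundle $E\to U$ of rank $2k$, and a smooth section $s$ of $E$ with $|s|^2\asymp g$, such that the following hold. Denote by $\eu(h)\in\check H_*(K;\Z)$ the localized Euler class of $s$, which has degree $m-I$.
\begin{enumerate}
\item[(a)] If $B$ is closed, then
\[
\Psi(h)=\pr_*\eu(h)\,q^c+\text{terms with smaller exponent}.
\]
For any $B$, if $\pr_*\eu(h)\neq0$ in $H_*(M;\Q)$, then $h$ is essential.
\item[(b)] For every sufficiently $C^1$-small smooth section $\sigma$ of $E$, the cycle $h$ is homotopic, through cycles at level $c$, to a cycle $h^\sigma$ whose defect satisfies
\[
g^\sigma\circ\kappa\asymp|s-\sigma|^2\ \text{ on }U,\qquad g^\sigma\circ\kappa>0\ \text{ outside }U .
\]
Here $\kappa$ is a diffeomorphism of $B\times M$ over $B$, isotopic to the identity, and the number $2k$ for $h^\sigma$ at a zero $\kappa(p)$ is the rank of $E_p$. The cycle $h^\sigma$ depends smoothly on $\sigma$, and $L^+(h^\sigma(b))<c$ if $s-\sigma$ has no zero over $b$.
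\item[(c)] If every section sufficiently $C^1$-close to $s$ has a zero, then $h$ is a local minimum: some $C^\infty$-neighborhood of $h$ contains no map into $\cL^{<c}$.
\end{enumerate}
\end{theorem}

Part (b) is the main point. It says that abstract perturbations of the moduli space can be realized in Hofer geometry at no cost in length. In particular, there is a transversality theorem inside $\cL^{\le c}$.

\begin{corollary}\label{cor.regular}
Every cycle at level $c$ is homotopic, through such cycles, to one whose defect has a Morse--Bott zero set $K'$, closed and oriented of dimension $m-I$, with $\pr_*[K']=\pr_*\eu(h)$. If $m<I$ on $K$, then $h$ can be shortened.
\end{corollary}

\begin{corollary}\label{cor.bott}
Suppose that $g$ is Morse--Bott along $K$. Then $\cO=\coker(ds|_K)$ is a vector bundle and $\eu(h)=e(\cO)\cap[K]$, with twisted coefficients if $K$ is not orientable. If $\cO$ has a nowhere vanishing section, then $h$ can be shortened. Otherwise $h$ is a local minimum.
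\end{corollary}

Several cases of (a) were known. McDuff and Tolman \cite{MT} treat a single circle action, where $\cO$ is their obstruction bundle. Savelyev treats certain families of circle actions in \cite{QCC}, and Chow \cite{Chow} treats Bott--Samelson cycles acting on coadjoint orbits. The index conjecture of \cite{VM} is proved in \cite{Index}. In \cite{MH} the method of \cite{VM} is extended to time-dependent geodesics with a nondegenerate maximum, on monotone manifolds. It is remarked there that monotonicity seems essential to the argument, because abstract perturbations lose contact with Hofer geometry.

As for shortening, Ustilovsky \cite{U} and Lalonde and McDuff \cite{LM} deal with isolated fixed maxima. The closest result to (b) is due to Karshon and Slimowitz \cite{KS}. They shorten a circle action under a condition on the normal bundle of its maximum, and they observe that the condition gives a nowhere vanishing section of the obstruction bundle.

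\subsection{A converse to ``virtual Morse theory''}

\begin{theorem}\label{thm.converse}
Let $h$ be a cycle at level $c$ satisfying one of the following:
\begin{enumerate}
\item[(A)] $m\le 2I-2$ on $K$;
\item[(B)] $K\to B$ is injective, and $x$ is a nondegenerate minimum of $g(b,\cdot)$ for each $(b,x)\in K$.
\end{enumerate}
If $\eu(h)=0$, then $[h]=0$ in $H_m(\cL^{\le c},\cL^{<c})$. This holds over $\Z$ and over $\Q$.

Suppose in addition that $\check H_{m-i}(K\cap\{I=i\};\Q)\to H_{m-i}(M;\Q)$ is injective for every $i$. Then $h$ is essential if and only if $\pr_*\eu(h)\ne0$ in $H_*(M;\Q)$.
\end{theorem}

For example, the equivalence holds whenever $K$ is connected and $m=I>0$, however degenerate the loops are. One would like it to hold for all cycles, but this is false. In Section \ref{sec.circle} we show that neither the injectivity nor the alternative ``(A) or (B)'' can be deleted. We do not know whether the bound $2I-2$ is optimal.

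\subsection{A special case: an isolated maximum}

\begin{corollary}\label{cor.isolated}
Suppose that $K=\{p\}$ and $m=I$, and let $d$ be the local degree of $s$ at $p$, so that $\pr_*\eu(h)=d\,[pt]$. If $d\ne0$ then $h$ is essential, and if $d=0$ then $h$ can be shortened. If $p$ is a nondegenerate minimum of $g$, then $d=\pm1$.
\end{corollary}

Suppose that $L^+\circ h$ attains its maximum $c$ only at $b_0$, and that $h(b_0)$ is a circle action with Morse Hamiltonian $H$. Then $K$ is a point and (B) holds. So $h$ is essential \emph{if and only if} $m=I$ and $d\ne0$. If $L^+\circ h$ is also Morse at $b_0$, then $g(b,x)\ge c-L^+(h(b))\gtrsim\dist(b,b_0)^2$. A null vector of the Hessian of $g$ is then tangent to $M$, and so vanishes because $H$ is Morse. Thus $d=\pm1$ when $m=I$, and we recover \cite[Theorem 1.2]{VM}.

\section{Preliminaries: curvature and the map $\Psi$}

\subsection{Hamiltonian fibrations and length}
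Our sign convention is $\omega(X_H,\cdot)=-dH$. Let $S^2$ be the round sphere of area one, with cylindrical coordinates $(a,\theta)\in[0,1]\times\R/\Z$, area form $dA=da\wedge d\theta$ and complex structure $i$. The poles $a=0$ and $a=1$ are called $0$ and $\infty$.

A smooth map $\phi:B\to\cL$ defines a bundle $P\to B\times S^2$ with fiber $M$. It has fiber coordinates $x$ over $S^2\setminus\infty$ and $x'$ over $S^2\setminus0$, related by $x=\phi^b_\theta(x')$. Let $X_b$ be the part of $P$ over $b$, and let $\pi:P\to S^2$ be the projection. We identify $\pi^{-1}(0)$ with $B\times M$. \emph{Vertical} means tangent to the fibers $M$. Fix an $\omega$-compatible complex structure $j$ on the vertical tangent bundle.

The coupling class $\mathcal C\in H^2(X_b;\R)$ is the extension of $[\omega]$ with $\mathcal C^{n+1}=0$. It is locally constant in $b$. As in \cite{VM}, the \emph{coupling energy} of a section class $A$ is $-\mathcal C(A)$.

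A closed $2$-form $\Omega$ on $X_b$ which tames $j$ on vertical vectors defines a connection, whose horizontal spaces are $\Omega$-orthogonal to the fibers. On these spaces $\Omega=R\,dA$ for a function $R$, the \emph{curvature}. A \emph{level $c$ form} on $P$ is a smooth family of such forms on the $X_b$, in the class $\mathcal C+c[dA]$, with $R\ge0$. The next lemma is a family version of the relation between curvature and Hofer length found by Polterovich \cite{Pol}.

\begin{lemma}\label{lem.loops}
A level $c$ form determines, smoothly in any parameters, a map $h':B\to\cL^{\le c}$ and a diffeomorphism $\kappa$ of $B\times M$ over $B$ isotopic to the identity. The defect of $h'$ is given by
\begin{equation}\label{eq.defect}
g'(\kappa(p))=\int_0^1\!\!\int_0^1R(\Theta_{a,\theta}\,p)\,da\,d\theta ,
\end{equation}
where $\Theta_{a,\theta}$ is parallel transport from $0$ along the meridian $\theta$. If $R>0$ on the part of $X_b$ over some nonempty open subset of $S^2$, then $L^+(h'(b))<c$.
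\end{lemma}

\begin{proof}
Let $\omega_b$ be the restriction of $\Omega$ to the fiber over $(b,0)$. Pull $\Omega$ back to $M\times[0,1]\times\R/\Z$ by $\Theta$. The result is closed, restricts to $\omega_b$ on $a=0$, and has contraction $R\,d\theta$ with $\partial_a$. Hence it equals $\omega_b+d(F\,d\theta)$ with $F=\int_0^aR\,da$.

On $a=1$ the circles $\theta\mapsto(\Theta_{1,\theta}^{-1}(y),\theta)$ are collapsed by $\Theta$, so they are the characteristics of this form. Therefore the loop $\Theta_{1,\theta}^{-1}\Theta_{1,0}$ is generated by $-G_\theta$, where $G=F|_{a=1}\ge0$. Computing $\int\Omega^{n+1}$ shows that $\int_0^1G_\theta\,d\theta$ has mean $c$. So the loop has length $c-\int\min G_\theta\,d\theta$ and defect $\int G_\theta\,d\theta$.

The forms $\omega_b$ and $\omega$ are cohomologous and tame $j$. Moser's argument on the segment between them, with primitives chosen by Hodge theory, gives $\kappa$. Conjugating the loop by $\kappa$ gives $h'$.
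\end{proof}

If a horizontal section passes through $p$, the linearized loop at $\kappa(p)$ is a clutching function for the vertical tangent bundle along it. So its Maslov index is the vertical Chern number of the section.

\subsection{The map $\Psi$}
Let $B$ be closed and oriented. A family $J$ of almost complex structures on the $X_b$ is \emph{$\pi$-compatible} if $\pi$ is holomorphic and $J$ is $\omega$-tame on the fibers. Consider the space of pairs consisting of $b\in B$ and a stable genus zero curve in $X_b$, with one marked point, in a section class of coupling energy $t$. Evaluate its virtual class in $P$, intersect with $\pi^{-1}(0)$ and project to $M$. This gives $\Psi_t(\phi)\in H_*(M;\Q)$, and
\[
\Psi(\phi)=\sum_t\Psi_t(\phi)\,q^t .
\]
In \cite{VM} the symbol $q^t$ is written $e^{it}$. The virtual class for families is constructed by L\^e and Ono \cite[Section 3]{LO}, following \cite{FO}. We use only two of its standard properties.
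\begin{enumerate}
\item[(V1)] $\Psi_t(\phi)$ is independent of $J$ and depends only on the oriented bordism class of $\phi$.
\item[(V2)] Suppose that all unmarked stable curves of energy $t$ are smooth sections $u$, and that at each of them the linearized equation, with $b$ allowed to vary, is onto. Then $\Psi_t(\phi)$ is the image of the ordinary fundamental class of their moduli space under $u\mapsto u(0)$.
\end{enumerate}
Property (V1) is the cobordism argument of \cite[Theorem 3.3]{LO}, with a bordism in place of $B\times[0,1]$. Virtual classes are used only for Theorem \ref{thm.main}(a) and its consequences. For monotone $M$ one may use \cite{QCC} instead.

\section{The local model and $\Psi$}\label{sec.model}

Fix a cycle $h$ at level $c$. Fix also a smooth nondecreasing function $\eta:[0,1]\to[0,1]$ which is $0$ on $[0,\frac13]$ and $1$ on $[\frac23,1]$, with $\eta'(\frac12)>0$.

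We often use the inequality $|dF|^2\lesssim F$, valid for a $C^2$-bounded family of nonnegative functions. It shows that $\sqrt F$ is Lipschitz. Applied to $Cg\pm F$, it shows that a smooth function with $|F|\lesssim g$ has derivative $O(\sqrt g)$ along $M$.

\subsection{A form adapted to the cycle}
We first spread the defect evenly in time, and then over the sphere. Qualitative arguments of this kind appear in \cite{LM}.

\begin{lemma}\label{lem.average}
The cycle $h$ is homotopic, through cycles at level $c$ that fix the points of $K$, to a cycle $\phi$ generated by $-G^b_\theta$ with the following properties. The function $G$ is smooth and vanishes for $\theta$ near $0$, the mean of $\int_0^1G_\theta\,d\theta$ is $c$, and
\[
0\le G_\theta\lesssim g,\qquad|\partial_\theta G_\theta|\lesssim g,\qquad g\circ\phi_\theta\asymp g,\qquad G_\theta\gtrsim g\ \text{ for $\theta$ near $\tfrac12$}.
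\]
\end{lemma}

\begin{proof}
We omit $b$. Let $\Gamma_{a,t}$ be the time $t$ map of $aH$. The path $a\mapsto\Gamma_{a,t}$ has normalized Hamiltonian
\[
Y_{a,t}=\int_0^tH_\tau\circ\Gamma_{a,\tau}\circ\Gamma_{a,t}^{-1}\,d\tau .
\]
Hence, along a path in the square on which $a$ and $t$ are nondecreasing, the positive length of $\Gamma$ is at most the increase of $a\int_0^t\max H_\tau\,d\tau$. Now $\Gamma$ is the identity on $\{at=0\}$ and at $(1,1)$. So each such path from $\{at=0\}$ to $(1,1)$ gives a loop of length at most $L^+(h(b))$. Interpolate linearly between the successive paths
\[
(1,\theta),\quad(1,\eta(\theta)),\quad(\eta(\theta),\eta(\theta)),\quad(\eta(\theta),1).
\]
This is a homotopy from $h$ to $\phi_\theta=\Gamma_{\eta(\theta),1}$. We take $G_\theta=\eta'(\theta)\bar G_{\eta(\theta)}$, where $\bar G_a=c-Y_{a,1}$.

For the estimates put $F_t=\max H_t-H_t+c-L^+(h(b))\ge0$, so that $\int F_t\,dt=g$. Let $y(t)=\Gamma_{a,t}(x)$ and $\Lambda=\int_0^1F_t(y(t))\,dt=\bar G_a(y(1))$. Fix $t_0\in\{0,1\}$ and let $\delta=\max_t\dist(y(t),y(t_0))$. We have
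\[
|\dot y|\lesssim\sqrt{F_t(y)}\lesssim\sqrt{F_t(y(t_0))}+\dist(y,y(t_0)).
\]
The first inequality gives $\delta\lesssim\sqrt\Lambda$, and Gronwall's lemma gives $\delta\lesssim\sqrt{g(y(t_0))}$. Also $|\sqrt\Lambda-\sqrt{g(y(t_0))}|\lesssim\delta$, by the triangle inequality in $L^2[0,1]$. Thus $g(y(0))\asymp\Lambda\asymp g(y(1))$. This proves $\bar G_a\asymp g\asymp g\circ\phi_\theta$.

Finally, the variational equation gives $|\partial_ay|\lesssim\int|X_{H_t}(y)|\,dt\lesssim\sqrt g$. Hence $|\partial_a\Lambda|\lesssim g$, and so $|\partial_a\bar G_a|\lesssim g$.
\end{proof}

From now on $P$ is the bundle of $\phi$. The function
\[
\hat g=(1-\eta(a))\,g(b,x)+\eta(a)\,g(b,x')
\]
is smooth on $P$, and it is comparable with $g$ in either chart. For a $1$-form $\vartheta$ on $S^2$ set
\begin{equation}\label{eq.form}
\Omega=\omega+d\big(\eta(a)G_\theta\,d\theta+\epsilon\hat g\,\vartheta\big)
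\end{equation}
in the chart $x$. In the chart $x'$ the same formula holds with $\eta(a)-1$ in place of $\eta(a)$. So $\Omega$ is smooth on each $X_b$. Its class is $\mathcal C+c[dA]$.

For $\epsilon=0$ this is a level $c$ form, and Lemma \ref{lem.loops} returns $\phi$. Let $d^{hor}$ denote the horizontal derivative for $\epsilon=0$. Computing $\Omega^{n+1}$ gives, for any $\epsilon$,
\[
R\,dA=\eta'(a)G_\theta\,dA+\epsilon\,(d^{hor}\hat g\wedge\vartheta+\hat g\,d\vartheta).
\]
By Lemma \ref{lem.average}, $|d^{hor}\hat g|\le C\hat g$ for some $C$, and $\eta'(a)G_\theta\gtrsim\hat g$ over a small disc. Choose $\vartheta$ so that $d\vartheta>C|\vartheta|\,dA$ on the closure of the complementary disc. For instance, in coordinates $(t_1,t_2)$ there, take $e^{Lt_1}dt_2$ with $L$ large. Now fix a small $\epsilon>0$. Then
\[
R\asymp\hat g ,
\]
and $\Omega$ is joined to the form with $\epsilon=0$ by a segment of level $c$ forms.

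Over a compact part of either chart, we write $\Omega=\omega+d\lambda$ as in \eqref{eq.form}. The coefficients of $\lambda$ and their first derivatives along $S^2$ are $O(g)$. So the connection form and its first derivatives along $S^2$ are $O(\sqrt g)$.

\subsection{Sections of area zero}
Let $J$ be the $\pi$-compatible family which equals $j$ on vertical vectors and preserves the horizontal spaces. For a section $u$ of $X_b$, let $\nabla u=\partial u+\delbar u$ be the vertical part of $du$, split by type. We measure each type on a unit vector. Then
\begin{equation}\label{eq.energy}
\mathcal C([u])+c=\int u^*\Omega=\int\big(|\partial u|^2-|\delbar u|^2+R(u)\big)\,dA .
\end{equation}
We call this number the \emph{area} of $u$.

For $p=(b,x)$ near $K$, let $u_p$ be the section of $X_b$ given in the first chart by $\exp_x(\eta(a)\exp_x^{-1}\phi_\theta(x))$. It is constant near each pole in the corresponding chart. The estimates above give
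\begin{equation}\label{eq.approx}
\|\nabla u_p\|_{C^1}+\max\sqrt{R(u_p)}\lesssim\sqrt{g(p)} .
\end{equation}
For $p\in K$ the section $u_p$ is constant and horizontal, and it has area zero. All nearby sections therefore have area zero.

A stable $J$-curve in a section class consists of a holomorphic section and of bubbles in fibers, and bubbles have positive area. So \eqref{eq.energy} shows that there are no such curves of coupling energy greater than $c$, and that those of energy $c$ are exactly the $u_p$ with $p\in K$. This is Seidel's argument, as used in \cite{MT, VM}.

For $p\in K$ let $N_p$ be the vertical tangent bundle along $u_p$. It has Chern number $-k(p)$ and carries the linearized connection $\nabla$, which is symplectic. The linearized Cauchy--Riemann operator is $D_p=\nabla^{0,1}$.

\begin{lemma}\label{lem.parallel}
Every solution of the linearized equation at $u_p$, with $b$ allowed to vary, is parallel. In particular, it is zero if it vanishes at one point.
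\end{lemma}

\begin{proof}
Take a path $(b_t,u_t)$ tangent to the solution, so that $\delbar u_t=O(t^2)$. Since $u_t$ has area zero and $R\geq0$, equation \eqref{eq.energy} gives $\|\nabla u_t\|_{L^2}=O(t^2)$. So the solution is parallel for the linearization of the connection on $P\to S^2$.
\end{proof}

Let $D^0_p$ be the restriction of $D_p$ to sections vanishing at $0$. It is injective, and by Riemann--Roch its cokernel has dimension $2k$. This cokernel has the canonical orientation of a real Cauchy--Riemann problem; see \cite{MS}.

\subsection{Finite-dimensional reduction}
By compactness of $K$, there is a finite-dimensional space $V$ of vertical-valued $(0,1)$-forms $\nu_v$ on $P$, $v\in V$, whose restrictions to $u_p$ span $\coker D^0_p$ for every $p\in K$. On a neighborhood $U$ of $K$, choose a smooth subbundle $E\subset U\times V$ such that $E_p\to\coker D_p^0$ is an isomorphism for $p\in K$. This orients $E$. We shrink $U$ as needed, and assume that all data extend beyond its closure.

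Let $J_v$ be the $\pi$-compatible family for which $w\mapsto w^{vert}-\nu_v(d\pi\,w)$ is complex linear with respect to $j$. Its holomorphic sections are the solutions of
\begin{equation}\label{eq.CR}
\delbar u=\nu_v(u).
\end{equation}
Let $\cM$ be a small neighborhood of $\{(b,u_p,0):p\in K\}$ in the space of solutions $(b,u,v)$ of class $C^{1,1/2}$. It is a manifold by the choice of $V$. Put $\widetilde P=P\times V$, and identify $P$ with $P\times0$. The map
\[
\cM\times S^2\to\widetilde P,\qquad(b,u,v,z)\mapsto(u(z),v),
\]
is injective on $K\times S^2$, and it is an immersion there by Lemma \ref{lem.parallel}. After shrinking $\cM$ it is an embedding. We denote its image by $Z$, and call the spheres $u(S^2)\times v$ the \emph{leaves} of $Z$. Let $Z_K$ be the image of $K\times S^2$, and let $\rho$ be the distance to $Z$ in $\widetilde P$.

For $p\in K$, the operator $(\xi,v)\mapsto D^0_p\xi-\nu_v$ with $v\in E_p$ is invertible. Apply the implicit function theorem and \eqref{eq.approx}. For each $p\in U$ we get a unique small solution of \eqref{eq.CR} of the form $u=\exp_{u_p}\xi_p$, with $\xi_p(0)=0$ and $v\in E_p$. We define $s(p)=v$. The solution is smooth in $p$, and
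\begin{equation}\label{eq.upper}
\|\xi_p\|_{C^{1,1/2}}+|s(p)|\lesssim\sqrt{g(p)} .
\end{equation}
Regard $E$ as a submanifold of $\pi^{-1}(0)\times V\subset\widetilde P$. Then $E$ is transverse to $Z$, and $E\cap Z$ is the graph of $s$.

\begin{lemma}\label{lem.estimates}
On $\cM$ we have
\begin{equation}\label{eq.leaf}
\max|\nabla u|+\max\sqrt{R(u)}\lesssim|v| .
\end{equation}
Moreover $|s|^2\asymp g$ on $U$, and $\rho^2\asymp R$ near $Z_K$ in $P$.
\end{lemma}

\begin{proof}
Let $p=u(0)$, and write $u=\exp_{u_p}\xi$ with $\xi(0)=0$. Put $\delta=|v|+\sqrt{g(p)}$. The operators $D^0$ are uniformly injective and $\xi$ is small, so \eqref{eq.approx} gives $\|\xi\|_{C^{1,1/2}}\lesssim\delta$. Hence the left side of \eqref{eq.leaf} is $O(\delta)$. On a fixed small disc about $0$, where $u_p$ is constant, we also get
\[
\sqrt{g(b,u(z))}\ge\sqrt{g(p)}-\tfrac12\delta=\tfrac12\big(\sqrt{g(p)}-|v|\big).
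\]
But $\int R(u)\le\int|\delbar u|^2\lesssim|v|^2$ by \eqref{eq.energy}. So $\sqrt{g(p)}\lesssim|v|$, which proves \eqref{eq.leaf}. Together with \eqref{eq.upper}, it gives $|s|^2\asymp g$.

Let $y\in P$ be near $Z_K$. A nearest point $(u(z),v)$ of $Z$ has $|v|\le\rho(y)$. Since $\sqrt R$ is Lipschitz, \eqref{eq.leaf} gives $\sqrt{R(y)}\lesssim\rho(y)$. Conversely, let $y$ have coordinates $(p,z)$ in the first chart. By \eqref{eq.upper}, it lies within $O(\sqrt{g(p)})$ of the leaf through $(p,s(p))$.
\end{proof}

Any two choices of $(j,\epsilon\vartheta,V,E)$ are joined by a path of choices, after $V$ is enlarged. This gives a homotopy of the pairs $(E,s)$ with constant zero set $K$. So $\eu(h)$ is independent of the choices, and it depends only on the restriction of $h$ to a neighborhood of the image of $K$ in $B$.

All the data can be pulled back by a smooth map $f:(B',\partial B')\to(B,\partial B)$. If $f_*[B']=l[B]$, it follows that
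\begin{equation}\label{eq.natural}
\pr_*\eu(h\circ f)=l\,\pr_*\eu(h).
\end{equation}

\subsection{Proof of Theorem \ref{thm.main}(a) and (c)}\label{sec.proofa}
Let $J'$ be a $\pi$-compatible family that is $C^\infty$-close to $J$. By Gromov compactness, each stable $J'$-curve in a section class of area zero is a smooth section close to some $u_p$ with $p\in K$. The reduction above, applied to $J'$, identifies these curves with the zeros of a section $s'$ of $E$ that is $C^1$-close to $s$.

Let $B$ be closed. We have $\Psi(h)=\Psi(\phi)$ by (V1). Using $J$, we see that $\Psi_t=0$ for $t>c$. Now take $J'=J_v$, where $v$ is a small regular value of $\cM\to V$. The moduli space of energy $c$ is then regular, and it is the transverse zero set of $s'$, with its orientation. So $\Psi_c(h)=\pr_*\eu(h)$ by (V2).

Now let $B$ be arbitrary, and suppose that $h$ is not essential. By the theorems of Pontryagin--Thom and Serre, the framed bordism of any pair is rationally isomorphic to its homology. So there are a stably framed $B'$ and a map $f$ as in \eqref{eq.natural}, with $l>0$, such that $h\circ f$ is null-bordant in $(\cL,\cL^{<c})$. This means that $h\circ f$ extends to a closed null-bordant cycle whose added part maps into $\cL^{<c}$. We may take the extension to be smooth. For this closed cycle, $0=\Psi_c=l\,\pr_*\eu(h)$. This proves (a).

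For (c), let $h':B\to\cL^{<c}$ be $C^\infty$-close to $h$. The constants used to construct \eqref{eq.form} are uniform near $h$, so the same $\vartheta$ and $\epsilon$ serve for $h'$. Identifying the two bundles, we get a family $J'$ close to $J$, defined by a level $c$ form with $R>0$. By \eqref{eq.energy} it has no curves of area zero. Hence $s'$ has no zeros, contrary to the hypothesis.\qed

\section{Hofer geometry of the local model}\label{sec.real}

We now prove Theorem \ref{thm.main}(b). The form $\Omega$ is degenerate along $Z_K$, so it need not be nonnegative on $J_v$-complex lines for any $v\ne0$. We construct near $Z_K$ a new form which is nonnegative for all $J_v$ at once. We then glue it to $\Omega$, using the convexity of the taming condition, and pull it back by a map determined by $\sigma$.

\subsection{A weighted norm}
We work in a neighborhood $\cN$ of $Z_K$ in $\widetilde P$, which we shrink as needed. The submanifolds $X_b\times v$, with the structures $J_v$, are called \emph{slices}.

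Extend $\partial u$ from the leaves to a smooth vertical-valued $(1,0)$-form $\nu'$ on $\cN$. For $e\in TS^2$, let $\tilde e$ be the horizontal lift of $e$ plus $\nu_v(e)+\nu'(e)$. This lift is tangent to the slices and $J_v$-linear, and along $Z$ it is tangent to the leaves. For $w\in T\cN$ with $d\pi(w)=e$, put
\[
\|w\|=|w-\tilde e|+\rho\,|e| .
\]
Then $\rho|w|\lesssim\|w\|$. If a smooth map $f$ is constant on each leaf, then $df(\tilde e)$ vanishes on $Z$, and so $|df(w)|\lesssim\|w\|$. By \eqref{eq.leaf} we have $|\nu'|\lesssim\rho$ on $P$. So Lemma \ref{lem.estimates} gives
\begin{equation}\label{eq.tame0}
\Omega(w,Jw)=|w^{vert}|^2+R|e|^2\asymp\|w\|^2\qquad(w\in TX_b).
\end{equation}

Call a $1$-form on $\cN$ \emph{small} if it is locally a finite sum of terms $f_1\,df$ and $f_1f_2\,\lambda'$. Here $f_1$ and $f_2$ vanish on $Z$, the function $f$ is constant on each leaf, and $\lambda'$ is any $1$-form. A small form $\beta$ satisfies
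\begin{equation}\label{eq.small}
|\beta(w)|\lesssim\rho\|w\|,\qquad|d\beta(w,w')|\lesssim\|w\|\,\|w'\| .
\end{equation}

Choose a smooth map $r:\cN\to M$ which equals $u(0)$ on the leaf of $u$, and equals the coordinate $x$ over $0\in S^2$. This is possible because $Z$ is transverse to the fiber over $0$. We may assume that $(b,r)$ takes values in $U$. The form $r^*\omega$ satisfies the same bound as $d\beta$ in \eqref{eq.small}.

\subsection{A form for all the perturbed structures}

\begin{proposition}\label{prop.versal}
There is a small form $\beta$ near $Z_K$ such that $\widetilde\Omega=r^*\omega+d\beta$ satisfies
\begin{equation}\label{eq.tame}
\widetilde\Omega(w,J_vw)\gtrsim\|w\|^2
\end{equation}
for all $w$ tangent to slices.
\end{proposition}

\begin{proof}
\emph{Step 1: the linearized equation.} Fix $p=(b,x)\in K$, and write $N=N_p$, $D=D_p$ and $\cT=T_bB\oplus V$. Let $\widetilde N$ be the restriction to $u_p$ of the kernel of $d\pi:T\widetilde P\to TS^2$. In a splitting $\widetilde N=N\oplus\cT$, the linearization of \eqref{eq.CR} reads
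\[
D\xi+\mu_\tau=0,\qquad\tau\in\cT ,
\]
where $\mu_\tau$ is an $N$-valued $(0,1)$-form, linear in $\tau$. A change of splitting adds an arbitrary term $D\xi_\tau$ to $\mu_\tau$. So we may assume that $\mu_\tau$ is $L^2$-orthogonal to the image of $D$.

For $N$-valued $1$-forms put $\omega(\alpha\wedge\alpha')(w,w')=\omega(\alpha w,\alpha'w')-\omega(\alpha w',\alpha'w)$. Since $\mu_\tau$ has type $(0,1)$,
\begin{equation}\label{eq.pairing}
\omega(\alpha\wedge\mu_\tau)=-2\langle\alpha^{0,1},\mu_\tau\rangle\,dA
\end{equation}
for every $N$-valued $1$-form $\alpha$ on $S^2$. Hence $\int\omega(\nabla\xi\wedge\mu_\tau)=0$ for all $\xi$. Integration by parts gives
\begin{equation}\label{eq.closed}
d^\nabla\mu_\tau=0 .
\end{equation}

The tangent space of $\cM$ at $p$ is the solution space $\ker D\oplus\cT_0$, where $\cT_0=\{\tau:\mu_\tau=0\}$. By Lemma \ref{lem.parallel}, $\ker D$ spans a parallel trivial subbundle of $N$. Choose complements to this subbundle and to $\cT_0$, and write points of $\widetilde N$ as
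\[
\xi=\xi_0+\zeta,\qquad\tau=\tau_0+\tau_1,\qquad\xi_0\in\ker D,\quad\tau_0\in\cT_0 .
\]
Put $\hat\zeta=(\zeta,\tau_1)$. Let $R_2\ge0$ be the quadratic part of $R$ on the fibers of $N$. Since $R\asymp\rho^2$, we have $R_2(\zeta)>0$ for $\zeta\ne0$.

\emph{Step 2: the linear model.} We compute on a slice $\{\tau=\text{const}\}$ of the total space of $\widetilde N$. There $\xi$ is the tautological section, and $\nabla\xi$ is an $N$-valued $1$-form. Let $J^{lin}$ be the almost complex structure for which $d\pi$ and $\nabla\xi+\mu_\tau$ are complex linear. Define
\[
\Omega^{lin}=\tfrac12\,\omega\big((\nabla\xi+\mu_\tau)\wedge(\nabla\xi+\mu_\tau)\big)+\big(R_2(\xi)+\|\mu_\tau\|_{L^2}^2\big)\,dA .
\]
If $d\pi(w)=e$ is a unit vector, then
\begin{equation}\label{eq.linpos}
\Omega^{lin}(w,J^{lin}w)=|\nabla\xi(w)+\mu_\tau(e)|^2+R_2(\xi)+\|\mu_\tau\|_{L^2}^2 .
\end{equation}

For $\tau=0$, the form $\Omega^{lin}$ is the limit of the rescalings of $\Omega$ about $u_p$. So it is closed and homogeneous of degree two, and hence equals $\frac12d\,\omega(\xi,\nabla\xi)$. Choose $1$-forms $\varpi_\tau$ on $S^2$, quadratic in $\tau_1$, with $d\varpi_\tau=(\|\mu_\tau\|^2_{L^2}-|\mu_\tau|^2)\,dA$. Then \eqref{eq.pairing} and \eqref{eq.closed} give, for every $\tau$,
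\[
\Omega^{lin}=d\big(\tfrac12\,\omega(\xi,\nabla\xi)+\omega(\xi,\mu_\tau)+\varpi_\tau\big).
\]

For fixed $\xi_0\in\ker D$, the form $\omega(\xi_0,\mu_\tau)$ on $S^2$ is closed by \eqref{eq.closed}. So it is the differential of a function $\psi(\xi_0,\tau_1)$ on $S^2$, which we take bilinear in $(\xi_0,\tau_1)$. On the slice we have $\nabla\xi=d\xi_0+\nabla\zeta$ and, modulo exact forms,
\[
\omega(\xi_0,\mu_\tau)\equiv-\psi(d\xi_0,\tau_1),\qquad\omega(\xi_0,\nabla\zeta)\equiv\omega(\zeta,d\xi_0).
\]
The linearization of $r$ has the form $r^{lin}=\xi_0(0)+L_0\tau_0+L\hat\zeta\in T_xM$, where $L_0$ is a constant linear map and $L$ is a bundle map. The symplectic product of two elements of $\ker D$ is constant on $S^2$, so the terms $\frac12\omega(d\xi_0\wedge d\xi_0)$ in $\Omega^{lin}$ and in $(r^{lin})^*\omega$ agree. It follows that on every slice
\begin{equation}\label{eq.linexact}
\Omega^{lin}=(r^{lin})^*\omega+d\beta_p ,
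\end{equation}
where
\[
\beta_p=\omega\big(\zeta,\,d\xi_0+\tfrac12\nabla\zeta+\mu_{\tau_1}\big)-\psi(d\xi_0,\tau_1)+\varpi_{\tau}-\omega\big(L\hat\zeta,\,d\xi_0(0)+\tfrac12d(L\hat\zeta)\big).
\]
We regard $\beta_p$ as a $1$-form on all of $\widetilde N$. It is homogeneous of degree two.

\emph{Step 3: a neighborhood of one leaf.} Choose a chart of $\cM$ at $p$ with derivative the identity, and exponentiate $\hat\zeta$ from the corresponding leaves. This identifies a neighborhood of the zero section of $\widetilde N$ with a neighborhood of $u_p(S^2)$ in $\widetilde P$, over $S^2$, with derivative the identity along the zero section. In these coordinates $Z=\{\hat\zeta=0\}$, the functions $\xi_0,\tau_0$ are constant on each leaf, and $\rho\asymp|\hat\zeta|$. Thus $\beta_p$ is small. Put $\widetilde\Omega_p=r^*\omega+d\beta_p$.

For a point $y$, a unit vector $e$ at $\pi(y)$ and a vertical vector $w_0$ at $y$, consider
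\[
\Phi=\widetilde\Omega_p\big(\tilde e+w_0,\;J_v(\tilde e+w_0)\big).
\]
This function is smooth, is a polynomial of degree two in $w_0$, and is $O(|w_0|^2+|\hat\zeta|^2)$ by \eqref{eq.small}. By Taylor's formula it is a quadratic form in $(w_0,\hat\zeta)$ whose coefficients are continuous in $(y,e)$.

To find this quadratic form over the zero section, pull back by the dilation of $\widetilde N$ with factor $t$, and let $t\to0$. The slices, the structures $J_v$ and the form $t^{-2}\widetilde\Omega_p$ converge to the linear slices, to $J^{lin}$ and to $(r^{lin})^*\omega+d\beta_p$. The lift $\tilde e$ converges because it is tangent to the zero section. By \eqref{eq.linexact}, the quadratic form is therefore given by \eqref{eq.linpos} at the point $(\xi,\tau)=(\zeta,\tau_1)$, for some $w$ over $e$. It is positive if $\hat\zeta\ne0$. If $\hat\zeta=0$, then $w=du_p(e)+w_0$ and its value is $|w_0|^2$.

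So the quadratic form is positive definite along $u_p$, and hence uniformly so nearby. This gives $\Phi\gtrsim|w_0|^2+\rho^2$. By homogeneity and continuity, $\widetilde\Omega_p$ satisfies \eqref{eq.tame} near $u_p(S^2)$.

\emph{Step 4: patching.} Finitely many of these neighborhoods cover $Z_K$. Take a sufficiently fine partition of unity near $K$, and pull it back by $(b,r)$. We get functions $\chi_l$ which are constant on each leaf and, after shrinking $\cN$, subordinate to the cover. The form $\beta=\sum\chi_l\beta_{p_l}$ is small, and
\[
r^*\omega+d\beta=\sum\chi_l\widetilde\Omega_{p_l}+\sum d\chi_l\wedge\beta_{p_l}.
\]
On $(w,J_vw)$ the last sum is $O(\rho\|w\|^2)$. So \eqref{eq.tame} holds near $Z_K$.
\end{proof}

\subsection{Gluing}
In this subsection $v=0$, and all forms are restricted to the $X_b$.

\begin{lemma}\label{lem.primitive}
Near $Z_K$ in $P$ there is a smooth family of $1$-forms $\alpha$ with $\Omega=r^*\omega+d\alpha$ and $|\alpha(w)|\lesssim\rho\|w\|$.
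\end{lemma}

\begin{proof}
Over a compact part of the first chart, the connection form is $O(\rho)$, so $|dx(w)|\lesssim\|w\|$. By \eqref{eq.leaf} we have $\dist(x,r)\lesssim|v|$ on $Z$, and hence $\dist(x,r)\lesssim\rho$ on $P$. The geodesic homotopy from $r$ to $x$ therefore gives a primitive of $x^*\omega-r^*\omega$ which is $O(\rho\|w\|)$. Adding the form $\lambda$ of \eqref{eq.form}, we get a primitive $\alpha_0$ of $\Omega-r^*\omega$ with the required bound. In the same way the second chart gives $\alpha_\infty$.

Over the annulus $\frac14\le a\le\frac34$ the form $\alpha_\infty-\alpha_0$ is closed. It vanishes for $\theta$ near $0$, since there $x=x'$ and $G=0$. Consider a circle on which $x$ and $a$ are constant. It lies on a section close to some $u_p$ with $p\in K$, obtained by filling it in with a small disc in each chart. The integrals of $\Omega$ and of $r^*\omega$ over this section vanish. By Stokes' theorem, so does the integral of $\alpha_\infty-\alpha_0$ over the circle.

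Thus $\alpha_\infty-\alpha_0=df$, where
\[
f(x,a,\theta)=\int_0^\theta(\alpha_\infty-\alpha_0)(\partial_\theta)\,d\theta .
\]
Along the circle, $\rho^2\asymp g(b,x)$ and $\|\partial_\theta\|\lesssim\rho$. So $|f|\lesssim\rho^2$. Take $\alpha=\alpha_0+d(\eta(a)f)$ over the annulus, extended by $\alpha_0$ and $\alpha_\infty$.
\end{proof}

For any $\delta>0$ there is a cutoff $\chi_0:[0,\infty)\to[0,1]$ with arbitrarily small support, equal to $1$ near $0$, such that $|t\chi_0'(t)|\le\delta$. Put $\chi=\chi_0(\hat g)$ and
\[
\Omega'=\Omega+d\big(\chi(\beta-\alpha)\big)=(1-\chi)\Omega+\chi\widetilde\Omega+d\chi\wedge(\beta-\alpha).
\]
We have $\hat g\asymp\rho^2$ and $|d\hat g(w)|\lesssim\rho\|w\|$, so $\rho\,|d\chi(w)|\lesssim\delta\|w\|$. The last term is therefore $O(\delta\|w\|^2)$ on $(w,Jw)$. Fix $\delta$ small. Then \eqref{eq.tame0} and \eqref{eq.tame} give $\Omega'(w,Jw)\asymp\Omega(w,Jw)$.

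The curvature of a form is its value on $(w,Jw)$, where $w$ is its own horizontal lift of a unit vector. So the segment from $\Omega$ to $\Omega'$ consists of level $c$ forms with curvature comparable to $\hat g$. Near $Z_K$ we have $\Omega'=\widetilde\Omega$.

\subsection{Proof of Theorem \ref{thm.main}(b)}
Fix a cutoff $\chi'$ on $P$ which is supported in the interior of $\{\chi=1\}$ and equals $1$ near $Z_K$. Let $\sigma$ be a $C^1$-small section of $E$, viewed as a map $U\to V$. By the contraction principle, the equation
\begin{equation}\label{eq.implicit}
v(y)=\chi'(y)\,\sigma\big(b,\,r(y,v(y))\big),\qquad y\in X_b ,
\end{equation}
has a unique small solution, which is smooth in $y$ and $\sigma$. Put $\iota(y)=(y,v(y))$. Define $\Omega^\sigma$ to be $\iota^*\widetilde\Omega$ on the interior of $\{\chi=1\}$, and $\Omega'$ elsewhere. On each $X_b$ this form is closed and cohomologous to $\Omega$.

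For $w\in T_yX_b$, regard $w$ as a vector at $\iota(y)$ tangent to the slice, and evaluate $\|w\|$, $\rho$ and $J_v$ there. Then $\iota_*w=w+dv(w)$. The map $r$ is constant on each leaf, and $\rho$ is bounded below on the support of $d\chi'$. So differentiating \eqref{eq.implicit} gives
\[
\|\iota_*w-w\|=|dv(w)|\lesssim\|\sigma\|_{C^1}\,\|\iota_*w\| .
\]
By \eqref{eq.small} and \eqref{eq.tame}, for $\sigma$ small enough we have
\[
\Omega^\sigma(w,J_vw)\asymp\|w\|^2,\qquad|\Omega^\sigma(w,w')|\lesssim\|w\|\,\|w'\| .
\]
In particular $\Omega^\sigma$ tames $j$.

Let $w=\tilde e+w_0$ be the $\Omega^\sigma$-horizontal lift of a unit vector $e$. From $\Omega^\sigma(w,jw_0)=0$ we get $|w_0|^2\lesssim\rho|w_0|$. Hence $\|w\|\asymp\rho$, and the curvature is
\[
R^\sigma=\Omega^\sigma(w,J_vw)\asymp\rho^2\circ\iota .
\]
Outside $\{\chi'=1\}$ it has a positive lower bound. So $\Omega^\sigma$ is a level $c$ form. Let $h^\sigma$ and $\kappa$ be given by Lemma \ref{lem.loops}.

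Consider the path of forms which starts at \eqref{eq.form} with $\epsilon=0$, passes through $\Omega$ and $\Omega'$, and ends with $\Omega^{t\sigma}$, $0\le t\le1$. It gives a homotopy from $\phi$ to $h^\sigma$ in $\cL^{\le c}$. The last assertion of Lemma \ref{lem.loops} keeps $\partial B$ in $\cL^{<c}$. With Lemma \ref{lem.average}, this is the required homotopy.

It remains to compute the defect. The form $d(\rho^2)$ is small, so $|d(\rho^2)(\iota_*w)|\lesssim\rho^2$ for the horizontal lift $w$. By Gronwall's lemma, $R^\sigma(\Theta_{a,\theta}\,p)\asymp R^\sigma(p)$. So \eqref{eq.defect} gives $g^\sigma(\kappa(p))\asymp R^\sigma(p)$ for all $p\in B\times M$.

Where $\chi'(p)=1$ we have $\iota(p)=(p,\sigma(p))\in E$. Since $E$ meets $Z$ transversely in the graph of $s$, it follows that $R^\sigma(p)\asymp|s(p)-\sigma(p)|^2$. On the rest of $U$ both sides have positive lower bounds, as does $R^\sigma$ outside $U$.

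If $s-\sigma$ has no zero over $b$, then $R^\sigma>0$ on $X_b$, and so $L^+(h^\sigma(b))<c$. If $s(p)=\sigma(p)$, then the leaf through $(p,s(p))$ solves \eqref{eq.implicit}, and its tangent vectors have $\|w\|=0$. So it is a horizontal section for $\Omega^\sigma$. It is close to some $u_{p'}$ with $p'\in K$, so its vertical Chern number is $-\frac12\operatorname{rank}E_p$.\qed

\begin{remark}
The homotopy from $h$ to $h^\sigma$ stays in $\cL^{\le c}$, but we do not claim that it is small.
\end{remark}

\section{Virtual Morse theory and its converse}

\subsection{Proof of Corollaries \ref{cor.regular} and \ref{cor.bott}}
Choose a small $\sigma$ such that $s-\sigma$ is transverse to zero. Then $g^\sigma$ is comparable to the squared distance from $K'=\kappa(\{s=\sigma\})$, so it is Morse--Bott along $K'$. The manifold $\{s=\sigma\}$ has dimension $m-I$ and represents $\eu(h)$. If it is empty, $h^\sigma$ maps into $\cL^{<c}$. This proves Corollary \ref{cor.regular}.

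If $g$ is Morse--Bott along $K$, then $|s|\asymp\dist(\cdot,K)$. So $ds$ is injective on the normal bundle of $K$. Near $K$, split $E=E'\oplus\cO$, where $E'$ extends the image of $ds$. The $E'$-component of $s$ vanishes transversely along $K$, and the formula for $\eu(h)$ follows.

If $o$ is a nowhere vanishing section of $\cO$, then $s-to$ has no zero for small $t>0$, and Theorem \ref{thm.main}(b) shortens $h$. Conversely, let $s'$ be nowhere zero and $C^1$-close to $s$. Its $E'$-component vanishes on a nearby copy of $K$, and on this copy $s'$ is a nowhere vanishing section of $\cO$. So if $\cO$ has no such section, Theorem \ref{thm.main}(c) applies.\qed

\subsection{Proof of Theorem \ref{thm.converse}}
Embed $B\times M$ in a Euclidean space, and project the affine $V$-valued maps orthogonally to $E$. This gives a finite-dimensional space of sections which realizes all $1$-jets at any point, and all pairs of values at any two points. Let $\Sigma$ be a small open ball about $0$ in this space, and let $l=\dim\Sigma$. Put
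\[
W=\operatorname{int}B\times\Sigma,\qquad\cY=\{(p,\sigma)\in U\times\Sigma:s(p)=\sigma(p)\}.
\]
Then $\cY$ is an oriented manifold, proper over $\Sigma$. Let $\Pi:\cY\to W$ be the projection, and let $\Delta$ be its image, which is closed. By Theorem \ref{thm.main}(b), $(b,\sigma)\mapsto h^\sigma(b)$ is a map of pairs
\[
(W,W\setminus\Delta)\to(\cL^{\le c},\cL^{<c})
\]
which sends the class of $B\times0$ to $[h]$. It is enough to show that the class of $B\times0$ vanishes.

Poincar\'e duality identifies $H_m(W,W\setminus\Delta)$ with the compactly supported \v Cech cohomology $\check H^l_c(\Delta)$. Our class corresponds to the pullback $o$ of a generator of $H^l_c(\Sigma)$. We show that $\Pi^*o=0$, and that $\Pi^*$ is injective in degree $l$.

The class $\Pi^*o$ is dual to a regular fiber $\{s=\sigma_0\}\times\sigma_0$ of $\cY\to\Sigma$. On a small neighborhood $U'$ of $K$, the projection $\cY\to U$ has a section: send $p$ to the shortest $\sigma$ with $\sigma(p)=s(p)$. For $\sigma_0$ close to $0$, the cycle $\{s=\sigma_0\}$ lies in $U'$. It is null-homologous there, because $\eu(h)=0$. The fibers of $\cY\to U$ are convex, so $\{s=\sigma_0\}\times\sigma_0$ is homotopic in $\cY$ to the image of this cycle under the section. Hence $\Pi^*o=0$.

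Assume (B). Since $|s|^2\asymp g$, the derivative of $s$ along $M$ is injective at each point of $K$. Since $K\to B$ is also injective, compactness shows that $\Pi$ is injective when $\Sigma$ is small enough. So $\Pi:\cY\to\Delta$ is a homeomorphism.

Assume (A). Let $\cY'\subset\cY$ consist of the points at which $\Pi$ is not an immersion and the points which share their image with another point. Let $\Delta'=\Pi(\cY')$. Both sets are closed, and $\Pi:\cY\setminus\cY'\to\Delta\setminus\Delta'$ is a homeomorphism. By the choice of $\Sigma$:
\begin{itemize}
\item the tuples $(b,x_1,x_2,\sigma)$ with $x_1\ne x_2$, such that $s-\sigma$ vanishes at both points $p_i=(b,x_i)$, form a manifold of dimension $l+m-I(p_1)-I(p_2)$;
\item the points of $\cY$, together with a line in $TM$ killed by $d(s-\sigma)$, form a manifold of dimension $l+m-2I-1$.
\end{itemize}
Here $I=\operatorname{rank}E-2n$ on $U$. By (A), these dimensions are at most $l-2$. So $\cY'$ and $\Delta'$ have Hausdorff dimension, and hence covering dimension, at most $l-2$. Their compactly supported cohomology vanishes in degrees $l-1$ and $l$. The long exact sequences now give
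\[
\check H^l_c(\Delta)\cong\check H_c^l(\Delta\setminus\Delta')\cong H^l_c(\cY\setminus\cY')\cong H^l_c(\cY),
\]
and the composite is $\Pi^*$.

In both cases $o=0$, which proves the first assertion. Under the injectivity hypothesis, $\eu(h)$ vanishes rationally if and only if $\pr_*\eu(h)$ does. So the second assertion follows from the first and Theorem \ref{thm.main}(a).\qed

\subsection{Proof of Corollary \ref{cor.isolated}}
If $p$ is nondegenerate, then $ds(p)$ is an injective map between spaces of equal dimension, so $d=\pm1$. If $d\ne0$, then $h$ is essential by Theorem \ref{thm.main}(a).

If $d=0$, it suffices by Theorem \ref{thm.main}(b) to remove the zero by a $C^1$-small perturbation. That this is possible is due to Simon and Titus \cite{ST}; we include an argument. In suitable coordinates $s(y,z)=(y,f(y,z))$ with $df(0)=0$. The map $f_0=f(0,\cdot)$ has an isolated zero of degree $0$. By Hopf's theorem there is a nowhere vanishing smooth map $f_1$ on $\{|z|\le\delta\}$ which equals $f_0$ for $|z|\ge\delta/3$. Let $\chi$ be a radial cutoff supported in the $\delta$-ball and equal to $1$ on the $\delta/2$-ball, with $|d\chi|\lesssim1/\delta$. For $t>0$ the section
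\[
s+\big(0,\ \chi(y)\chi(z)\,(tf_1(z)-f_0(z))\big)
\]
has no zero. On the $\delta$-ball, $f_0=o(\delta)$ and $df_0=o(1)$. So this section is $C^1$-close to $s$ if first $\delta$ and then $t$ are chosen small.\qed

\section{Cycles of circle actions}\label{sec.circle}

Suppose that every $h(b)$ is a circle action of length $c$, and that the maximum sets form a smooth bundle $K\to B$. Then $g$ is Morse--Bott along $K$. Let $Q_l\to K$ be the subbundle of $TM$ of weight $-l$.

In this case $\phi$ is a reparametrization of $h$ and $\hat g=g$, so \eqref{eq.form} defines a connection with structure group $S^1$. For invariant $j$, the operator $D_p$ is the Dolbeault operator of $\bigoplus_l(Q_l)_p\otimes O(-l)$. The cokernel of $ds$ is the cokernel of the linearized equation. Since $K\to B$ is a submersion, this is $\coker D_p$. As $H^1(\CP^1,O(-l))$ has dimension $l-1$ for $l\ge1$, we recover the obstruction bundle of \cite{MT}:
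\[
\cO=\bigoplus_{l\ge2}Q_l^{\oplus(l-1)} .
\]
We use it to give two essential cycles whose leading coefficient is zero.

\begin{example}[The injectivity hypothesis is needed]
Let $M=\mathbb P(\mathbb C\oplus\mathbb C^4)$, and let $B=\CP^3$ be the space of lines $\ell\subset\mathbb C^4$. Let $h_l(\ell)$ act with weight $0$ on $\mathbb C$, weight $-1-l$ on $\ell$, and weight $-1$ on $\ell^\perp\subset\mathbb C^4$. Then $K=B\times pt$, $I=2l$ and $\cO=O(-1)^{\oplus l}$. The cycle $h_2$ satisfies both (A) and (B). Its leading coefficient lies in $H_2(M)$ and comes from a point, so it is zero.

On the other hand, $h_l|_{\CP^l}$ has leading coefficient $\pm[pt]$ for $l=1,2$, and so it is essential. In particular $h_1|_{\CP^1}$ is nonzero in $H_2(\cL;\Q)$. In the group $\cL$ we have $h_2=h_0^{-1}h_1^2$, and $h_0$ is constant. So the class of $h_2|_{\CP^1}$ is a translate of twice that of $h_1|_{\CP^1}$, and it is also nonzero. Hence the hyperplane class of $B$ is $h_2^*\alpha$ for some $\alpha\in H^2(\cL;\Q)$. Then
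\[
\alpha\cap[h_2]=[h_2|_{\CP^2}]\ne0\quad\text{in }H_4(\cL,\cL^{<c};\Q),
\]
so $h_2$ is essential.
\end{example}

\begin{example}[The alternative ``(A) or (B)'' is needed]
Let $F$ be the product of $S^1$ with the circle bundle of Euler number $2$ over the two-torus. This is an aspherical symplectic manifold of Kodaira--Thurston type, with $H_1(F;\Z)=\Z^3\oplus\Z/2$. Take $w\in H^1(F;\Z/2)$ nonzero on the torsion. It does not lift to $\Z/4$ coefficients, so $w^2=Sq^1w\ne0$.

Let $\widetilde F$ be the double cover defined by $w$, and let $M=\widetilde F\times_{\Z/2}S^2$, where $\Z/2$ acts on $S^2$ by a half turn. Let $B$ be a point, and let $h$ be the loop which rotates $S^2$ twice about the same axis. Then $K\cong F$ is a retract of $M$, so the injectivity hypothesis holds. The bundle $\cO$ is the normal bundle of $K$. Its Euler class is torsion, and reduces to $w^2$ modulo $2$. Thus the rational leading coefficient is zero.

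The group $\pi_2(M)$ is generated by the fiber, so $M$ is spherically monotone. The count of sections is therefore a homotopy invariant of the loop with $\Z/2$ coefficients \cite{Seidel}. By Section \ref{sec.proofa} and Corollary \ref{cor.bott}, the regular moduli space of energy $c$ represents $w^2\cap[K]\ne0$ in $H_2(M;\Z/2)$. For a loop of length less than $c$, the family $J$ of Section \ref{sec.model} has no curves of energy $c$. So no such loop is homotopic to $h$, and $h$ is essential.
\end{example}

\end{document}
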